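\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint,mathrsfs}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ren}{\re^n}
\newcommand{\dom}{\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ln}{\mathcal{L}}
\newcommand{\Nsp}{\mathscr{N}}
\newcommand{\Wsp}{\mathscr{W}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Exact Nonlocal Models and Isometric Traces on General Domains for Elliptic Operators with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a symmetric elliptic operator in divergence form on an arbitrary domain $\dom\subseteq\ren$. Its coefficients are only measurable and may degenerate. For a prescribed horizon $\delta(\cdot)$, we construct a symmetric, nonnegative, H\"older continuous kernel of range less than $\delta$ whose nonlocal diffusion operator reproduces the steady states of $L$ exactly. The two operators have the same nonnegative solutions and the same finite-energy solutions, and they assign the same energy to each solution. Consequently, on every subset of $\partial\dom$, the nonlocal and local trace spaces are isometric. With a source term, a local average of the nonlocal solution equals the classical solution, and the two solutions differ by $O(\delta^2)$ in $L^2$. No regularity of the boundary and no separation of scales is required. In particular, steady diffusion in a heterogeneous medium never forces a nonlocal model to have a sign-changing kernel or an infinite horizon.\\[5pt]
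{\it AMS2020}: 35J25, 45P05, 46E35, 47G10
\end{abstract}

\section{Introduction}
\subsection{Overview}

Let $\dom\subseteq\ren$ be a domain and $A$ a symmetric, uniformly elliptic matrix of measurable functions. Among the functions with a given boundary trace, the energy $\int_\dom A\nabla u\cdot\nabla u\dd x$ is minimized by a solution of $Lu:=-\operatorname{div}(A\nabla u)=0$. Nonlocal diffusion models replace this energy with
\[
 \frac12\int_\dom\int_\dom J(x,y)|u(x)-u(y)|^2\dd y\dd x .
\]
Four properties are wanted of $J$. Symmetry provides a conservation law, and nonnegativity provides a maximum principle. A finite horizon, meaning that $J(x,y)=0$ for $|x-y|\ge\delta(x)$, limits the interactions. Integrability admits functions with no differentiability.

Tian and Du~\cite{TD} discovered that such energies control a boundary trace if $\delta$ vanishes at $\partial\dom$. Their theorem, for Lipschitz domains, was extended to other exponents in~\cite{DMT}. Foss~\cite{Foss} obtained traces on fractal and higher-codimensional sets, under corkscrew and connectedness hypotheses. Scott and Du~\cite{SD1,SD2} developed the associated boundary value problems and their local limits. Convergence rates up to second order were proved recently in~\cite{HST}, under regularity assumptions on the boundary and the local solution. These results compare the nonlocal and local theories up to constants, or as $\delta\to0$. Their purpose is to let a nonlocal model stand in for a local one with the same boundary data. This raises a basic question: \emph{how faithfully can a nonlocal model, with a given positive horizon, reproduce a given local one?}

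If $A$ is the identity and $\delta$ is constant, then radial kernels annihilate harmonic functions. For a heterogeneous medium, each of the earlier constructions known to us gives up one of the four properties.
\begin{itemize}
\item The mean value formulas of Littman, Stampacchia, and Weinberger~\cite{LSW} and of Caffarelli (see Blank and Hao~\cite{BH}) are exact, nonnegative, and of finite range. They are not symmetric.
\item Heat kernels are exact, nonnegative, and symmetric. So are the balanced Lyons--Sullivan discretizations of smooth diffusions~\cite{LS,BL}. Their range is infinite.
\item Numerical homogenization leads to exponentially decaying kernels with no guaranteed sign~\cite{MP,GP,DET}. Truncating them introduces an error.
\end{itemize}
You, Yu, Trask, Gulian, and D'Elia~\cite{YYTGD} raise the question of whether multiscale physics forces kernels to change sign, or whether equally descriptive positive kernels exist.

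We show that, for steady scalar diffusion, all four properties are compatible with exactness. The kernel is allowed to depend on both $x$ and $y$. The main features of the result are as follows.
\begin{itemize}
\item {\bf The coefficients need only be measurable.} They may oscillate at all scales below $\delta$. Still, $J$ obeys size and H\"older bounds at the scale $\delta$, and it is determined locally by $A$. The roughness of $A$ is the central difficulty, and it is fully present when $\dom=\ren$ and $\delta$ is constant.
\item {\bf The domain is arbitrary.} The trace theorem needs no corkscrew, chain, or Ahlfors-regularity condition. The operator may degenerate at $\partial\dom$ like any power of the distance.
\item {\bf The conclusions are identities.} The local and nonlocal boundary value problems have the same minimizers and the same minimum values.
\end{itemize}
We treat quadratic energies only. No claim is made about systems or time-dependent problems.

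\subsection{Definitions}

Throughout, $\dom\subseteq\ren$ is open and connected. We write $d_{\partial\dom}$ for the distance to $\partial\dom$, which is $+\infty$ if $\dom=\ren$. Fix a horizon $\delta:\dom\to(0,\infty)$ and a weight $w>0$ with $w,1/w\in L^1_\loc(\dom)$. Put $\mathrm{d}\mu:=w\dd x$ and
\[
 \Psi(x):=B_{\delta(x)}(x),\qquad V(x):=\mu(\Psi(x)),\qquad \varrho(x,y):=\frac{|x-y|}{\delta(x)} .
\]
For a ball $B$, the concentric dilate by the factor $a$ is $aB$. Unless stated otherwise, Lebesgue spaces, averages, and integral kernels are taken with respect to $\mu$. The space $H^1_\loc$ consists of the local limits of Lipschitz functions in the norm $(\int u^2+|\nabla u|^2\dd\mu)^{1/2}$. The subscript $c$ indicates compact support. Define
\[
 \En(u,v):=\int_\dom A\nabla u\cdot\nabla v\dd\mu,\qquad Lu:=-w^{-1}\operatorname{div}(wA\nabla u),
\]
so $Lu$ is the functional $\En(u,\cdot)$ on $H^1_c$. We call $u$ \emph{$L$-harmonic} in an open set if $Lu=0$ there. For a symmetric kernel $J\ge0$, define
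\begin{align*}
 \En_J(u,v)&:=\frac12\int_\dom\int_\dom J(x,y)(u(x)-u(y))(v(x)-v(y))\dd\mu(y)\dd\mu(x),\\
 \Ln u(x)&:=\int_\dom J(x,y)(u(x)-u(y))\dd\mu(y).
\end{align*}
We abbreviate $\En(u):=\En(u,u)$ and $\En_J(u):=\En_J(u,u)$.

\begin{definition}
The local energy space is $\Wsp:=\{v\in H^1_\loc:\En(v)<\infty\}$. The nonlocal energy space $\Nsp$ consists of those $u\in L^2_\loc$ for which
\[
 |u|_{\Nsp}^2:=\int_\dom\fint_{\Psi(x)}\frac{|u(y)-u(x)|^2}{\delta(x)^2}\dd\mu(y)\dd\mu(x)<\infty .
\]
Both are normed by adding $\int_{\Psi(x_0)}u^2\dd\mu$ to the squared seminorm, for a fixed $x_0\in\dom$.
\end{definition}

On a general set, traces are defined as equivalence classes.

\begin{definition}
Let $\Gamma\subseteq\partial\dom\cup\{\infty\}$. We denote by $\Wsp_\Gamma$ the closure in $\Wsp$ of the elements that vanish on the intersection of $\dom$ with a neighborhood of $\Gamma$. The subspace $\Nsp_\Gamma\subseteq\Nsp$ is defined in the same way. The \emph{trace on $\Gamma$} of a function is its class in $\Wsp/\Wsp_\Gamma$, or in $\Nsp/\Nsp_\Gamma$.
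\end{definition}

For a bounded Lipschitz domain and $w\equiv1$, the space $\Wsp/\Wsp_{\partial\dom}$ is $W^{1/2,2}(\partial\dom)$, and this is the usual trace.

\subsection{Assumptions}

We assume the following throughout, for some $\Lambda\ge2$.
\begin{itemize}
\item[(H1)] {\bf Horizon}: $\delta$ is $\frac12$-Lipschitz and $\delta\le\frac12d_{\partial\dom}$.
\item[(H2)] {\bf Ellipticity}: $A$ is measurable and symmetric, with $\Lambda^{-1}|\xi|^2\le A\xi\cdot\xi\le\Lambda|\xi|^2$.
\item[(H3)] {\bf Admissibility below the horizon}: For each $x\in\dom$, each ball $B\subseteq\Psi(x)$ of radius $r$, and each Lipschitz $u$ with mean $u_B$ over $B$,
\[
 \mu(B)\le\Lambda\mu(\tfrac12B)\quad\text{and}\quad\int_B|u-u_B|^2\dd\mu\le\Lambda r^2\int_B|\nabla u|^2\dd\mu .
\]
\end{itemize}
None of these restricts $\dom$.

\begin{example}
\begin{enumerate}[(a)]
\item With $w\equiv1$ and $\delta:=\min\{\delta_0,\frac12d_{\partial\dom}\}$, we obtain every symmetric uniformly elliptic operator, for every $\delta_0>0$.
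\item Let $\dom\ne\ren$, $\delta:=\frac12d_{\partial\dom}$, and $w:=d_{\partial\dom}^{2-2s}$, with $s\in\re$. Then $|\cdot|^2_{\Nsp}$ is equivalent to the quantity denoted by $\nu^{s,(2,2)}$ in~\cite{Foss}. The case $s=1$ corresponds to~\cite{TD}. Weights of this form also give the symmetric operators that David, Feneuil, and Mayboroda~\cite{DFM} attach to higher-codimensional boundaries.
\item Every Muckenhoupt $A_2$-weight satisfies (H3)~\cite{FKS}, so the medium may also degenerate inside $\dom$.
\end{enumerate}
\end{example}

\subsection{Main Results}

Our first result produces the kernel, together with an averaging operator through which $\Ln$ factors.

\begin{theorem}\label{T:Exists}
Assume (H1)--(H3). There exist $\kappa,\gamma\in(0,1)$, depending only on $n$ and $\Lambda$, a continuous symmetric $J:\dom\times\dom\to[0,\infty)$, and a measurable $M:\dom\times\dom\to[0,\infty)$ with the following properties.
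\begin{enumerate}[(a)]
\item For all $x,y,y'\in\dom$,
\begin{gather}
 \kappa\chi_{\{\varrho<\kappa\}}(x,y)\le\delta(x)^2V(x)J(x,y)\le\kappa^{-1}\chi_{\{\varrho<1/30\}}(x,y),\label{E:Size}\\
 \delta(x)^2V(x)|J(x,y)-J(x,y')|\le\kappa^{-1}\big(|y-y'|/\delta(x)\big)^\gamma .\label{E:Holder}
\end{gather}
\item Almost everywhere, $M=0$ where $\varrho\ge\frac1{30}$, and $V(x)M(x,y)\ge\kappa$ where $\varrho<\kappa$. Also $\int M(x,y)\dd\mu(y)=1$ for a.e.\ $x$.
\item The operator $Mu(x):=\int M(x,y)u(y)\dd\mu(y)$ maps $L^2_\loc$ continuously into $H^1_\loc$, and
\begin{equation}\label{E:Factor}
 \Ln u=L(Mu),\quad\text{for all }u\in L^2_\loc .
\end{equation}
\item If $h\in H^1_\loc$ is $L$-harmonic in $\frac1{20}\Psi(x)$, then $Mh=h$ and $\Ln h=0$ near $x$.
\item With $\dom$, $\delta$, $w$, and $\Lambda$ fixed, $J(x,\cdot)$ depends only on the restriction of $A$ to $\Psi(x)$.
\end{enumerate}
\end{theorem}

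In the next two theorems, $J$ and $M$ are the kernels just obtained.

\begin{theorem}\label{T:Solutions}
Assume (H1)--(H3).
\begin{enumerate}[(a)]
\item If $h$ is $L$-harmonic in $\dom$, then $\Ln h=0$ and $\En_J(h)=\En(h)$, whether or not these are finite.
\item Suppose that $u\in L^2_\loc$ satisfies $\Ln u=0$. If $u$ is bounded below, or if $u\in\Nsp$, then $u$ is $L$-harmonic.
\item Suppose that $\delta f\in L^2(\dom)$. Then $M$ is a bijection from $\{u\in\Nsp:\Ln u=f\}$ onto $\{v\in\Wsp:Lv=f\}$. For $u$ in the first set and $v=Mu$,
\begin{equation}\label{E:Rate}
 \En_J(u-v)+\int_\dom\frac{|u-v|^2}{\delta^2}\dd\mu\le C(n,\Lambda)\int_\dom\delta^2f^2\dd\mu .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:Trace}
Assume (H1)--(H3), and let $\Gamma\subseteq\partial\dom\cup\{\infty\}$ be arbitrary. The energy $\En_J$ is comparable to $|\cdot|_{\Nsp}^2$. The inclusion $\Wsp\subseteq\Nsp$ and the operator $M$ induce mutually inverse isomorphisms between $\Wsp/\Wsp_\Gamma$ and $\Nsp/\Nsp_\Gamma$. These are isometries for the energy: for every $u\in\Nsp$,
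\[
 \min_{u'\in u+\Nsp_\Gamma}\En_J(u')=\min_{v\in Mu+\Wsp_\Gamma}\En(v).
\]
Moreover, the two problems have the same minimizers.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The proof gives $\int J(x,y)\dd\mu(y)=\tau^{-1}\delta(x)^{-2}$, for a constant $\tau=\tau(n,\Lambda)$. If $\dom=\ren$, $w\equiv1$, and $\delta$ is constant, then $k:=\tau\delta^2J$ is a symmetric probability kernel of finite range. Every solution of $\operatorname{div}(A\nabla h)=0$ satisfies $h(x)=\int k(x,y)h(y)\dd y$.
\item If $\delta\le\delta_0$, then~\eqref{E:Rate} gives $\|u-v\|_{L^2}\le C\delta_0^2\|f\|_{L^2}$. The constant is independent of $\dom$ and of the oscillation of $A$.
\item Theorem~\ref{T:Trace} says that the Dirichlet-to-Neumann forms on $\Gamma$ coincide, when natural conditions are imposed on the rest of the boundary.
\item Suppose that $\dom$ is bounded and $w\equiv1$. By Theorem~\ref{T:Solutions}, the equations $\Ln u=0$ and $Lu=0$ have the same solutions in $C(\overline\dom)$. Hence, by~\cite{LSW}, the nonlocal Dirichlet problem is solvable for all continuous data exactly when $\dom$ is regular for the Laplacian. Its solutions are then represented by the elliptic measure of $L$.
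\end{enumerate}
\end{remark}

\subsection{Organization of Paper}

We seek $\Ln$ in the form $L-LSL$, with $S$ symmetric and of finite range. Any such operator is symmetric and annihilates $L$-harmonic functions. The problem is to make it an integral operator with the correct sign. The classical approximation of a generator by a difference quotient of its semigroup, at a small time $\tau$, has the right form and sign but infinite range. We truncate it within this class, at the cost of signed errors of size $e^{-c/\tau}$. We then dominate those errors by a correction from the same class. The correction is negative only near the diagonal, and it loses only a power of $\tau$.

Multiplication by a cutoff does not preserve the domain of $L$, so Section~\ref{S:Support} constructs a substitute for a partition of unity. Theorem~\ref{T:Exists} is proved in Section~\ref{S:Exists}, and Theorems~\ref{T:Solutions} and~\ref{T:Trace} in Section~\ref{S:Props}. The Appendix derives the local heat kernel bounds that we use.

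\section{Supporting Results}\label{S:Support}

The constants $c,C>0$ may vary between occurrences. They depend only on $n$, $\Lambda$, and any parameters shown as subscripts. We write $\approx$ for comparability with such constants.

Put $D:=\log_2\Lambda$. For $y\in\frac32\Psi(x)$ and $0<r\le\delta(y)$, we have
\begin{equation}\label{E:Geometry}
 \tfrac14\delta(x)\le\delta(y)\le\tfrac74\delta(x),\qquad V(y)\approx V(x),\qquad \mu(B_r(y))\ge c\big(r/\delta(x)\big)^DV(x).
\end{equation}
This follows from (H1) and doubling along the segment from $x$ to $y$. For $0<\sigma\le\frac1{10}$, a \emph{$\sigma$-net} is a maximal set of points $z\in\dom$ for which the balls $\frac\sigma5\Psi(z)$ are disjoint. Such a set is locally finite, and the balls $\sigma\Psi(z)$ cover $\dom$. If $a\sigma\le\frac32$, then the balls $a\sigma\Psi(z)$ have overlap at most $C_a$. All nets are chosen independently of $A$.

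For a ball $B$ of radius $r$, let $\|f\|_{0,B}$ be the $L^\infty(B)$-norm, and put $\|f\|_{\gamma,B}:=\|f\|_{0,B}+r^\gamma[f]_{C^\gamma(B)}$. We use Caccioppoli's inequality and the following standard consequences of (H2) and (H3); see~\cite{FKS,SC,St2,St3}. There is a $\gamma=\gamma(n,\Lambda)\in(0,1)$ such that, whenever $2B\subseteq\Psi(x)$:
\begin{itemize}
\item[(E1)] If $u\ge0$ and $Lu\le0$ in $B$, then $\|u\|_{0,\frac12B}^2\le C\fint_Bu^2\dd\mu$.
\item[(E2)] For $u\in H^1_\loc$, we have $\|u\|_{\gamma,\frac12B}\le C(\|u\|_{0,B}+r^2\|Lu\|_{0,B})$.
\item[(E3)] If $u\in H^1_0(B)$, then $\|u\|_{L^2}\le Cr\|\nabla u\|_{L^2}$, and $\|u\|_{L^p(B)}\le Cr^2\|Lu\|_{L^p(B)}$ for $p=2,\infty$.
\item[(E4)] If $u\ge0$ and $Lu+br^{-2}u\ge0$ in $B$, then $\fint_{aB}u\dd\mu\le C_{a,b}\inf_{aB}u$, for $0<a<1$.
\item[(E5)] Solutions of $\partial_tu+\delta^2Lu=0$ on cylinders $(t-r^2/\delta(x)^2,t]\times B$ satisfy the scale-invariant $L^2$ mean value inequality and interior $C^\gamma$ estimate. Nonnegative solutions satisfy the parabolic Harnack inequality.
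\end{itemize}

Put $\mathrm{d}\nu:=\delta^{-2}\dd\mu$. For an open $O\subseteq\dom$, let $\mathcal F_O$ be the closure of $\mathrm{Lip}_c(O)$ with respect to $\En(u)+\int u^2\dd\nu$. Its elements are extended by zero. Let $H_O$ be the associated self-adjoint operator on $L^2(O,\nu)$, which is the Dirichlet realization of $\delta^2L$. We denote the kernel of $P^O_t:=e^{-tH_O}$ with respect to $\nu$ by $p_t^O$. The index $O$ is omitted when $O=\dom$. The kernels are symmetric and continuous, and $0\le p^O_t\le p_t$. Put $t_0:=10^{-4}$.

\begin{lemma}\label{L:Heat}
Let $0<t\le t_0$.
\begin{enumerate}[(a)]
\item If $\varrho(x,y)\le\frac14$, then $p_t(x,y)\le Ct^{-D/2}e^{-c\varrho(x,y)^2/t}\,\delta(x)^2/V(x)$.
\item If $\varrho(x,y)\le2\sqrt t$, then $p_t(x,y)\ge c\,\delta(x)^2/V(x)$.
\item If $O=\frac1{100}\Psi(z)$ and $x,y\in\frac1{10}O$, then $p_t(x,y)-p_t^O(x,y)\le Ce^{-c/t}\delta(z)^2/V(z)$.
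\end{enumerate}
\end{lemma}

These bounds are standard, and the arguments are recalled in the Appendix.

We next produce compactly supported functions $u$ for which $Lu$ has no singular part on the boundary of the support. Let $B=B_r(z)$, with $r\le\frac14\delta(z)$, and let $d$ be the distance to $\partial B$. Let $\omega$ be the radial function that is $0$ on $\frac1{20}B$, is $1$ outside $\frac1{10}B$, and is affine in the radius in between. Define the absorbing potential
\[
 W_B:=r^2\omega\,d^{-4}\quad\text{on }B .
\]
For a linear functional $F$ on $H^1_\loc$, let $\|F\|_B$ be the least constant such that
\[
 |\langle F,\phi\rangle|\le\|F\|_B\,r^{-2}\mu(B)\Big(\fint_{\frac1{40}B}\phi^2+r^2|\nabla\phi|^2\dd\mu\Big)^{1/2},\quad\text{for all }\phi .
\]
Let $\mathcal H$ be the completion of $\mathrm{Lip}_c(B)$ with respect to $\En(u)+\int W_Bu^2\dd\mu$. If $\|F\|_B<\infty$, then (E3) and the Riesz theorem provide a unique weak solution $R_BF\in\mathcal H$ of $Lu+W_Bu=F$ in $B$. We extend $R_BF$ and $W_BR_BF$ by zero.

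\begin{lemma}\label{L:Wall}
Suppose that $\|F\|_B<\infty$, and put $u:=R_BF$. Then $W_Bu$ is continuous on $\ren$, with $\|W_Bu\|_{\gamma,B}\le Cr^{-2}\|F\|_B$. Moreover, $Lu=F-W_Bu$ in all of $\dom$.
\end{lemma}
\begin{proof}
By scaling, we may assume that $r=\mu(B)=\|F\|_B=1$. Write $W=W_B$. The $H^1$-norm of $u$ is at most $C$. We use an Agmon-type estimate. Given $N,k\ge1$, put $\phi:=\min\{d^{-N},k\}$. Testing with $u\phi^2$ gives
\[
 \En(u\phi)+\int Wu^2\phi^2\dd\mu=\langle F,u\phi^2\rangle+\int u^2A\nabla\phi\cdot\nabla\phi\dd\mu .
\]
We have $|\langle F,u\phi^2\rangle|\le C_N$ and $A\nabla\phi\cdot\nabla\phi\le\Lambda N^2d^{-2}\phi^2\le\frac12W\phi^2+C_N$. After absorbing and letting $k\to\infty$, we obtain
\begin{equation}\label{E:Decay}
 \int_B(u^2+|\nabla u|^2)\,d^{-2N}\dd\mu\le C_N,\quad\text{for every }N.
\end{equation}

For $y\in B\setminus\frac1{20}B$, the ball $B_y:=B_{d(y)/40}(y)$ misses $\frac1{40}B$. Since $W\ge0$, the positive and negative parts of $u$ are subsolutions for $L$ in $B_y$. Also $\mu(B_y)\ge c\,d(y)^D$. Thus (E1) and~\eqref{E:Decay} yield $\|u\|_{0,\frac12B_y}\le C\,d(y)^7$. Applying (E2) to $Lu=-Wu$ gives $\|u\|_{\gamma,\frac14B_y}\le C\,d(y)^5$, and so $\|Wu\|_{\gamma,\frac14B_y}\le C\,d(y)$. Since $W=0$ on $\frac1{20}B$, the first assertion follows.

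Finally, given $\psi\in\mathrm{Lip}_c(\dom)$, test the equation with $\psi\eta_k$, where $\eta_k:=\min\{1,(kd-1)_+\}$. The term containing $\nabla\eta_k$ is at most $Ck\|\psi\|_{L^\infty}\|\nabla u\|_{L^2(\{d<2/k\})}$, which tends to $0$ by~\eqref{E:Decay}. In the limit, $\En(u,\psi)=\langle F,\psi\rangle-\int Wu\psi\dd\mu$.
\end{proof}

\begin{lemma}\label{L:Bump}
For each $B$ as above, there is a $\varphi_B\in H^1_0(B)$ such that $L\varphi_B$ is continuous on $\dom$, vanishes outside $B$, and
\begin{enumerate}[(a)]
\item $0\le\varphi_B\le C$ and $\|L\varphi_B\|_{\gamma,B}\le Cr^{-2}$;
\item $L\varphi_B\le0$ outside $\frac1{40}B$;
\item $\varphi_B\ge c$ and $L\varphi_B\le-cr^{-2}$ on $\frac{19}{20}B\setminus\frac1{10}B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scale so that $r=\mu(B)=1$. Fix a radial Lipschitz function $0\le\zeta\le1$ that is supported in $\frac1{40}B$ and equals $1$ on $\frac1{80}B$. Put $\varphi_B:=R_B\zeta\ge0$, so $L\varphi_B=\zeta-W_B\varphi_B$. Lemma~\ref{L:Wall} and (E3) give (a) and (b). Next,
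\[
 \int\zeta\varphi_B\dd\mu=\|\varphi_B\|^2_{\mathcal H}\ge\|\zeta\|_{\mathcal H}^{-2}\Big(\int\zeta^2\dd\mu\Big)^2\ge c .
\]
Since $W_B\le C$ on $\frac{99}{100}B$, (E4) implies that $\varphi_B\ge c$ on $\frac{19}{20}B$. Part (c) follows because $W_B\ge1$ on $B\setminus\frac1{10}B$.
\end{proof}

Now fix a $10^{-6}$-net $\{x_i\}_{i\ge1}$. Put $r_i:=10^{-6}\delta(x_i)$ and $U_i:=B_{100r_i}(x_i)$. Let $\{\eta_i\}$ be a nonnegative partition of unity with $\eta_i\in\mathrm{Lip}_c(B_{2r_i}(x_i))$ and $|\nabla\eta_i|\le C/r_i$. For $\beta\in\{0,\gamma\}$, set
\[
 [\![u]\!]_{\beta,i}:=\|u\|_{0,U_i}+\delta(x_i)^2\|Lu\|_{\beta,U_i}.
\]

\begin{lemma}[Partition of unity adapted to $L$]\label{L:Partition}
There are continuous linear maps $\Pi_i:H^1_\loc\to H^1_c(U_i)$ with $\sum_i\Pi_iu=u$, such that $\Pi_iu$ depends only on $u$ and $A$ in $U_i$. Moreover, for $\beta\in\{0,\gamma\}$,
\[
 [\![\Pi_iu]\!]_{\beta,i}\le C[\![u]\!]_{\beta,i}.
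\]
\end{lemma}
\begin{proof}
Consider the commutator $F_iu:=L(\eta_iu)-\eta_iLu$, which is given by
\[
 \langle F_iu,\phi\rangle=\int A\nabla\eta_i\cdot(u\nabla\phi-\phi\nabla u)\dd\mu .
\]
With $B_k:=B_{80r_k}(x_k)$, define
\[
 \Pi_iu:=\eta_iu-\sum_kR_{B_k}(\eta_kF_iu).
\]
Only those $k$ for which the supports of $\eta_k$ and $\eta_i$ meet contribute. There are at most $C$ of them, and each has $B_k\subseteq\frac9{10}U_i$. Since $\sum_iF_iu=0$, we have $\sum_i\Pi_iu=u$. By Lemma~\ref{L:Wall},
\[
 L\Pi_iu=\eta_iLu+\sum_kW_{B_k}R_{B_k}(\eta_kF_iu).
\]
Caccioppoli's inequality gives
\[
 \|\eta_kF_iu\|_{B_k}\le C\Big(\fint_{B_{2r_i}(x_i)}u^2+r_i^2|\nabla u|^2\dd\mu\Big)^{1/2}\le C[\![u]\!]_{0,i}.
\]
Lemma~\ref{L:Wall} now bounds $\|L\Pi_iu\|_{\beta,U_i}$, and then (E3) bounds $\|\Pi_iu\|_{0,U_i}$.
\end{proof}

\section{Existence of an Exact Kernel}\label{S:Exists}

\begin{definition}
A continuous linear operator $K$ on $H^1_\loc$ is \emph{admissible} if
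\begin{enumerate}[(i)]
\item $\En(Ku,v)=\En(u,Kv)$, for all $u,v\in H^1_c$;
\item $Ku=0$ near $x$ whenever $u$ is $L$-harmonic in $\frac1{20}\Psi(x)$.
\end{enumerate}
\end{definition}

We will obtain $M$ as $I-K$, with $K$ admissible. Let $0<\tau\le t_0$, and put
\[
 J_\tau(x,y):=\frac{p_\tau(x,y)}{\tau\,\delta(x)^2\delta(y)^2},\qquad M_\tau(x,y):=\frac1{\tau\,\delta(y)^2}\int_0^\tau p_t(x,y)\dd t .
\]

\begin{lemma}[Exact truncation]\label{L:Truncate}
There are an admissible operator $K_1$ and kernels $M_1$ and $J_1$, vanishing where $\varrho>\frac1{100}$, such that for locally Lipschitz $u$,
\begin{equation}\label{E:K1}
\begin{aligned}
 (u-K_1u)(x)&=\int M_1(x,y)u(y)\dd\mu(y),\\
 L(u-K_1u)(x)&=\frac{u(x)}{\tau\delta(x)^2}-\int J_1(x,y)u(y)\dd\mu(y).
\end{aligned}
\end{equation}
Almost everywhere on $\{\varrho\le\frac1{10}\}$,
\begin{equation}\label{E:Error}
 V(x)|M_1-M_\tau|+\delta(x)^2V(x)|J_1-J_\tau|\le\alpha:=Ce^{-c/\tau}.
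\end{equation}
Moreover, for a.e.\ $x$, the kernel $J_1$ satisfies~\eqref{E:Holder} with $C_\tau$ in place of $\kappa^{-1}$.
\end{lemma}
\begin{proof}
\emph{Step 1: The semigroup model.} The function $s(\lambda):=\int_0^\tau(1-t/\tau)e^{-t\lambda}\dd t$ satisfies
\[
 \lambda s(\lambda)=1-\frac1\tau\int_0^\tau e^{-t\lambda}\dd t,\qquad \lambda-\lambda^2s(\lambda)=\frac{1-e^{-\tau\lambda}}\tau .
\]
Thus $s(H_O)$ extends to a bounded symmetric map $S^O$ from the dual of $\mathcal F_O$ into $\mathcal F_O$. A function $g$ acts as the functional $\phi\mapsto\int g\phi\dd\mu=\int\delta^2g\phi\dd\nu$. For $g\in\mathrm{Lip}_c(O)$, the following therefore hold in $O$:
\begin{equation}\label{E:Spectral}
\begin{aligned}
 S^Og&=\int_0^\tau\Big(1-\frac t\tau\Big)P^O_t(\delta^2g)\dd t, &\quad \delta^2LS^Og&=\delta^2g-\frac1\tau\int_0^\tau P_t^O(\delta^2g)\dd t,\\
 g-S^OLg&=\frac1\tau\int_0^\tau P^O_tg\dd t, & \delta^2L(g-S^OLg)&=\frac{g-P^O_\tau g}\tau .
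\end{aligned}
\end{equation}

\emph{Step 2: Definition of $K_1$.} Write $i\sim j$ if $2U_i\cap2U_j\ne\emptyset$. In that case, put $O_{ij}:=\frac1{100}\Psi(x_{\min\{i,j\}})$ and $S_{ij}:=S^{O_{ij}}$. Note that $2U_i\cup2U_j\subseteq\frac1{10}O_{ij}$. If $i\not\sim j$, put $S_{ij}:=0$. For $u\in H^1_\loc$, let $G_ju$ be the functional $\phi\mapsto\En(u,\Pi_j\phi)$, and define
\[
 K_1u:=\sum_{i\sim j}\Pi_iS_{ij}G_ju .
\]
Since $\En(K_1u,v)=\sum_{i\sim j}\langle G_iv,S_{ij}G_ju\rangle$, property (i) holds. If $x\in\overline{U_i}$ and $i\sim j$, then $U_j\subseteq\frac1{200}\Psi(x)$. Also $G_ju=0$ when $u$ is $L$-harmonic in $U_j$. This gives (ii), and shows that
\begin{equation}\label{E:Range}
 K_1u=0\text{ near }x,\quad\text{whenever }u=0\text{ in }\tfrac1{200}\Psi(x).
\end{equation}
For $u\in\mathrm{Lip}_c(\dom)$, the sum $\sum_jG_ju$ is finite and equals $Lu$. Hence
\begin{equation}\label{E:Split}
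 u-K_1u=(u-SLu)+\sum_{i,j}\Pi_i(S-S_{ij})G_ju,
\end{equation}
and the sum is locally finite. By~\eqref{E:Spectral}, the first term satisfies the analogue of~\eqref{E:K1} with the kernels $M_\tau$ and $J_\tau$.

\emph{Step 3: The error terms.} Fix $i$ and $j$ with $|x_i-x_j|\le\frac18\delta(x_i)$, and abbreviate $\bar\delta:=\delta(x_i)$ and $\bar V:=V(x_i)$. Put $q_t:=p_t-p_t^{O_{ij}}$ if $i\sim j$, and $q_t:=p_t$ otherwise. In the second case, the distance between $U_i$ and $2U_j$ is at least $100r_i$. In either case, Lemma~\ref{L:Heat} gives $0\le q_t\le Ce^{-c/t}\bar\delta^2/\bar V$ on $U_i\times2U_j$. The H\"older estimate (E5) loses only a power of $t$, so
\begin{equation}\label{E:q}
 \|q_t(x,\cdot)\|_{\gamma,U_j}\le Ce^{-c/\tau}\bar\delta^2/\bar V,\quad\text{for }x\in U_i\text{ and }0<t\le\tau .
\end{equation}
Let $g\in\mathrm{Lip}_c(U_i)$. Put $\phi_1:=(S-S_{ij})g$, $\phi_2:=(S-S_{ij})Lg$, and $Q_tg:=\int q_t(x,\cdot)g(x)\dd\mu(x)$. The terms in~\eqref{E:Spectral} that do not involve a semigroup cancel if $i\sim j$, and they vanish on $U_j$ if $i\not\sim j$. Thus, on $U_j$,
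\begin{align*}
 \phi_1&=\int_0^\tau\Big(1-\frac t\tau\Big)Q_tg\dd t,&\delta^2L\phi_1&=-\frac1\tau\int_0^\tau Q_tg\dd t,\\
 \phi_2&=-\frac1\tau\int_0^\tau Q_t(\delta^{-2}g)\dd t,&\delta^2L\phi_2&=\frac1\tau Q_\tau(\delta^{-2}g).
\end{align*}
By~\eqref{E:q},
\begin{equation}\label{E:phi}
 \bar\delta^{-2}[\![\phi_1]\!]_{\gamma,j}+[\![\phi_2]\!]_{\gamma,j}\le Ce^{-c/\tau}\bar V^{-1}\|g\|_{L^1}.
\end{equation}

For $u\in\mathrm{Lip}_c(\dom)$, let $|u|_*$ be the supremum of $|\int uf\dd\mu|$ over all $f\in C_c(U_j)$ with $\|f\|_{\gamma,U_j}\le1$. Lemma~\ref{L:Partition}, with $\beta=\gamma$, gives
\[
 |\langle G_ju,\phi\rangle|=\Big|\int u\,L\Pi_j\phi\dd\mu\Big|\le C\bar\delta^{-2}[\![\phi]\!]_{\gamma,j}\,|u|_* .
\]
Put $v:=(S-S_{ij})G_ju$. By symmetry, $\int vg\dd\mu=\langle G_ju,\phi_1\rangle$ and $\En(v,g)=\langle G_ju,\phi_2\rangle$. Since $g$ was arbitrary, \eqref{E:phi} shows that $v$ and $Lv$ are bounded on $U_i$. Using Lemma~\ref{L:Partition} again, now with $\beta=0$, we find
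\[
 [\![\Pi_iv]\!]_{0,i}\le C[\![v]\!]_{0,i}\le Ce^{-c/\tau}\bar V^{-1}|u|_* .
\]
Now $|u|_*\le\|u\|_{L^1(U_j)}$. The maps $u\mapsto\Pi_iv$ and $u\mapsto\bar\delta^2L\Pi_iv$ therefore have integral kernels, supported in $U_i\times U_j$ and bounded by $Ce^{-c/\tau}\bar V^{-1}$. Take $u$ to be a difference of two approximate identities. This shows that, for a.e.\ $x$, these kernels obey the same bound in the scaled $C^\gamma$-norm with respect to $y\in\dom$.

\emph{Step 4: Conclusion.} On $\{\varrho\le\frac1{10}\}$, only the pairs treated in Step 3 contribute to~\eqref{E:Split}, and at most $C$ of them do so at each point. On this set we thus obtain kernels $M_1$ and $J_1$ satisfying~\eqref{E:Error}. By~\eqref{E:Range}, they vanish a.e.\ where $\varrho>\frac1{100}$, and their extensions by zero satisfy~\eqref{E:K1}. Because the range is finite, \eqref{E:K1} extends from $\mathrm{Lip}_c(\dom)$ to locally Lipschitz functions. Finally, Lemma~\ref{L:Heat}(a) and (E5) give the H\"older bound for $J_\tau(x,\cdot)$ on $\frac1{10}\Psi(x)$. Together with Step 3, this gives it for $J_1$.
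\end{proof}

The kernels $J_1$ and $M_1$ may be slightly negative. The next lemma supplies the correction.

\begin{lemma}[Restoring the sign]\label{L:Barrier}
Let $0<\vep\le\frac1{100}$. There is an admissible operator $K_2$ such that $-K_2$ and $LK_2$ are integral operators, with continuous kernels $M_2$ and $J_2$ respectively. Each of the two functions $k=V(x)M_2(x,y)$ and $k=\delta(x)^2V(x)J_2(x,y)$ satisfies $|k|\le C\vep^{-C}$ and
\[
 k\ge1\ \text{ if }\vep\le\varrho\le\tfrac1{100},\qquad k\ge0\ \text{ if }\varrho\ge\vep,\qquad k=0\ \text{ if }\varrho\ge\tfrac3{100}.
\]
Moreover, $J_2$ satisfies~\eqref{E:Holder} with $C_\vep$ in place of $\kappa^{-1}$.
\end{lemma}
\begin{proof}
We first work at a single scale $0<\sigma\le\frac1{100}$. Let $Z$ be a $\frac\sigma{1000}$-net. For $z\in Z$, put $B_z:=\sigma\Psi(z)$, and let $\varphi_z:=\varphi_{B_z}$ be given by Lemma~\ref{L:Bump}. The operator
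\[
 K^\sigma u:=\sum_{z\in Z}\frac{\delta(z)^2}{V(z)}\,\En(u,\varphi_z)\,\varphi_z
\]
is admissible. The kernels of $-K^\sigma$ and $LK^\sigma$ are
\[
 \sum_z\frac{\delta(z)^2}{V(z)}\,\varphi_z(x)\,(-L\varphi_z)(y)\quad\text{and}\quad\sum_z\frac{\delta(z)^2}{V(z)}\,(-L\varphi_z)(x)\,(-L\varphi_z)(y).
\]
Let $k_\sigma$ be either kernel, normalized as in the statement. Put $m:=2$ for the first and $m:=4$ for the second. We claim that, for some $C_0=C_0(n,\Lambda)$,
\begin{enumerate}[(1)]
\item $|k_\sigma|\le C_0\sigma^{-m}$, and $k_\sigma=0$ if $\varrho\ge3\sigma$;
\item $k_\sigma\ge0$ if $\varrho\ge1.1\sigma$;
\item $k_\sigma\ge C_0^{-1}\sigma^{-m}$ if $1.1\sigma\le\varrho\le1.8\sigma$.
\end{enumerate}
A nonzero term has $x,y\in B_z$, and then $\delta(z)/\delta(x)\in[0.99,1.01]$. Hence (1) follows from Lemma~\ref{L:Bump}(a) and bounded overlap. A negative term requires in addition that $x$ or $y$ lie in $\frac1{40}B_z$. This forces $\varrho<1.01\cdot\frac{41}{40}\sigma<1.1\sigma$, which gives (2). For (3), choose $z\in Z$ such that $\frac1{1000}B_z$ contains the midpoint of $x$ and $y$. Then $x,y\in\frac{19}{20}B_z\setminus\frac1{10}B_z$. Lemma~\ref{L:Bump}(c) bounds this term from below, and the other terms are nonnegative.

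We now combine the scales. Put $\sigma_\ell:=\frac1{100}(\frac23)^\ell$, and let $N$ be the first index with $1.1\sigma_N\le\vep$. With $\lambda:=1+2C_0^2$, define
\[
 K_2:=2C_0\sum_{\ell=0}^N\lambda^\ell K^{\sigma_\ell}.
\]
The intervals $[1.1\sigma_\ell,1.65\sigma_\ell]$, for $0\le\ell\le N$, cover $[\vep,1.65\sigma_0]$. Suppose that $\varrho$ lies in the interval with index $\ell$. The terms with larger index are nonnegative by (2). By (1) and (3),
\[
 k\ge2C_0\sigma_\ell^{-m}\Big(C_0^{-1}\lambda^\ell-C_0\sum_{\ell'<\ell}\lambda^{\ell'}\Big)\ge\sigma_\ell^{-m}\lambda^\ell\ge1 .
\]
If $\varrho\ge1.1\sigma_0$, then all terms are nonnegative. The upper bound follows from (1) and $N\le C\log(1/\vep)$. The H\"older bound follows from Lemma~\ref{L:Bump}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Exists}]
Apply Lemma~\ref{L:Truncate}, and then Lemma~\ref{L:Barrier} with $\vep:=\sqrt\tau$. With $\alpha$ as in~\eqref{E:Error}, define
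\[
 K:=K_1+\alpha K_2,\qquad M:=M_1+\alpha M_2,\qquad J:=J_1+\alpha J_2 .
\]
Let $k$ be either $V(x)M(x,y)$ or $\delta(x)^2V(x)J(x,y)$. There are three regions to consider.
\begin{itemize}
\item Where $\varrho>\frac1{100}$, only the correction is present. Thus $k\ge0$, and $k=0$ for $\varrho\ge\frac3{100}$.
\item Where $\vep\le\varrho\le\frac1{100}$, we have $k\ge-\alpha+\alpha=0$, since $M_\tau,J_\tau\ge0$.
\item Where $\varrho<\vep$, Lemma~\ref{L:Heat}(b) applies for $\frac\tau2\le t\le\tau$. It gives $k\ge c-\alpha-C\alpha\vep^{-C}$, with $c$ independent of $\tau$.
\end{itemize}
Since $\alpha\vep^{-C}\to0$ as $\tau\to0$, we may fix $\tau=\tau(n,\Lambda)$ so that $k\ge c/2$ in the last region. The upper bound in~\eqref{E:Size} follows from Lemma~\ref{L:Heat}(a) and the two preceding lemmas. Those lemmas also give~\eqref{E:Holder}, for a.e.\ $x$.

For locally Lipschitz $u$, we have
\[
 Mu=u-Ku\quad\text{and}\quad L(Mu)=\frac u{\tau\delta^2}-\int J(\cdot,y)u(y)\dd\mu(y).
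\]
Property (i) of $K$ shows that $J$ is symmetric. Together with~\eqref{E:Holder}, this provides a continuous representative of $J$, for which (a) holds everywhere. Property (ii) gives $K1=0$. Hence $M1=1$ and $\int J(x,y)\dd\mu(y)=\tau^{-1}\delta(x)^{-2}$. This proves (b), as well as~\eqref{E:Factor} for locally Lipschitz $u$.

We have $M\le M_\tau+C/V(x)$, and $M_\tau$ is the kernel of a contraction on $L^2(\nu)$. For each $z\in\dom$, it follows that
\[
 \|Mu\|_{L^2(\frac15\Psi(z))}+\delta(z)^2\|\Ln u\|_{L^2(\frac15\Psi(z))}\le C\|u\|_{L^2(\frac14\Psi(z))}.
\]
Caccioppoli's inequality, applied to $L(Mu)=\Ln u$, then gives
\begin{equation}\label{E:Smoothing}
 \int_{\frac1{10}\Psi(z)}|Mu|^2+\delta(z)^2|\nabla Mu|^2\dd\mu\le C\int_{\frac14\Psi(z)}u^2\dd\mu .
\end{equation}
By density, \eqref{E:Smoothing} and~\eqref{E:Factor} extend to $L^2_\loc$, and the identity $M=I-K$ extends to $H^1_\loc$. This proves (c). Part (d) follows from property (ii) and~\eqref{E:Factor}.

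For (e), note that $\tau$, $\alpha$, $\lambda$, $N$, and $C_0$ depend only on $n$ and $\Lambda$. Every $\Pi_i$, $G_j$, $S_{ij}$, and $\varphi_z$ that contributes to $K$ near $x$ is built from the values of $A$ in $\Psi(x)$.
\end{proof}

\section{Properties of the Model and its Traces}\label{S:Props}

By symmetry and~\eqref{E:Factor},
\begin{equation}\label{E:Dual}
 \int\phi\,\Ln v\dd\mu=\int v\,\Ln\phi\dd\mu=\En(v,M\phi),\quad\text{for }v\in H^1_\loc\text{ and }\phi\in L^2_c .
\end{equation}
We also have $\int\phi\,\Ln u\dd\mu=\En_J(u,\phi)$, for $u\in L^2_\loc$ and $\phi\in L^2_c$.

In the next lemma, $M$ plays the role of the local means in~\cite{Foss} and the boundary-localized convolutions in~\cite{SD1}.

\begin{lemma}\label{L:Compare}
Let $u\in L^2_\loc$.
\begin{enumerate}[(a)]
\item $\En_J(u)\approx|u|^2_{\Nsp}$ and $\En_J(u)\le C\|u/\delta\|^2_{L^2}$. If $u\in\Wsp$, then $\En_J(u)\le C\En(u)$.
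\item $\En(Mu)+\|(u-Mu)/\delta\|^2_{L^2}\le C\En_J(u)$.
\item If $u\ge0$ and $\Ln u=0$, then $Mu\le Cu$.
\item If $u/\delta\in L^2$, then $u$ is a limit in $\Nsp$ of compactly supported functions. If also $u\in\Wsp$, then the same is true in $\Wsp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z\in\dom$ and $B:=\frac54\Psi(z)$. Cover $B$ by at most $C$ balls of radius $\kappa\delta(z)/20$ with centers in $B$. By~\eqref{E:Geometry}, each has measure comparable to $V(z)$. If $x$ and $y$ lie in two of these balls that intersect, then $J(x,y)\ge c\,\delta(z)^{-2}V(z)^{-1}$. Chaining gives
\begin{equation}\label{E:Poincare}
 \int_B|u-u_B|^2\dd\mu\le C\delta(z)^2\int_{\frac32\Psi(z)}\int_\dom J(x,y)|u(x)-u(y)|^2\dd\mu(y)\dd\mu(x).
\end{equation}
Let $z$ range over a $\frac1{10}$-net. Since $\Psi(x)\subseteq B$ for $x\in\frac1{10}\Psi(z)$, summing~\eqref{E:Poincare} gives $|u|^2_{\Nsp}\le C\En_J(u)$. The other bounds in (a) follow from~\eqref{E:Size}, the symmetry of $J$, and the Poincar\'e inequality on $\frac14\Psi(z)$. For (b), apply~\eqref{E:Smoothing} to $u-u_B$, use~\eqref{E:Poincare}, and sum.

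In (c), we have $u(x)=\tau\delta(x)^2\int J(x,y)u(y)\dd\mu(y)$. The same chains give $u\ge c\,u_B$ a.e.\ on $B$. The upper bound for $J$ gives $u\le Cu_B$ a.e.\ on $\frac15\Psi(z)$. Thus $Mu\le Cu_B\le Cu$ on $\frac1{10}\Psi(z)$.

For (d), multiply $u$ by $\theta_k:=\sum_{i\le k}\eta_i$. These functions satisfy $\delta|\nabla\theta_k|\le C$, and they eventually equal $1$ on each compact set. Part (a) and dominated convergence complete the proof.
\end{proof}

By~\eqref{E:Poincare}, (H3), and the connectedness of $\dom$, convergence in $\Nsp$ or $\Wsp$ implies convergence in $L^2_\loc$. Both spaces are complete. Modulo constants, they are Hilbert spaces with the inner products $\En_J$ and $\En$. The image of a closed subspace in the quotient by constants is closed, since the constants form a one-dimensional space.

\begin{proof}[Proof of Theorem~\ref{T:Solutions}]
(a) Theorem~\ref{T:Exists}(d) gives $\Ln h=0$. Since $h$ is locally bounded, $h^2\in H^1_\loc$. For bounded $\psi\in H^1_c$,
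\[
 \Ln(h^2)(x)=-\int J(x,y)|h(x)-h(y)|^2\dd\mu(y),\qquad\En(h^2,\psi)=-2\int\psi\,A\nabla h\cdot\nabla h\dd\mu .
\]
For $\phi\in L^\infty_c$, identity~\eqref{E:Dual} with $v=h^2$ becomes
\[
 \frac12\int\!\!\int\phi(x)J(x,y)|h(x)-h(y)|^2\dd\mu(y)\dd\mu(x)=\int(M\phi)\,A\nabla h\cdot\nabla h\dd\mu .
\]
Let $\phi\ge0$ increase to $1$. Then $M\phi$ increases to $1$, and monotone convergence gives $\En_J(h)=\En(h)$.

(b) By~\eqref{E:Factor}, the function $h:=Mu$ is $L$-harmonic. Thus $Mh=h$ and $\Ln h=0$.

Suppose first that $u$ is bounded below. After adding a constant, we have $u\ge0$ and $h\ge0$. Let $a$ be the largest number in $[0,1]$ for which $u\ge ah$. Lemma~\ref{L:Compare}(c), applied to $u-ah$, gives $(1-a)h\le C(u-ah)$. By maximality, $a=1$. Hence $u-h\ge0$, while $M(u-h)=0$. The lower bound for $M$ forces $u=h$.

Suppose next that $u\in\Nsp$. By Lemma~\ref{L:Compare}(b) and (d), the function $u-h$ is a limit in $\Nsp$ of compactly supported functions. Since $\Ln(u-h)=0$, we get $\En_J(u-h)=0$. Thus $u-h$ is a constant, and this constant equals $M(u-h)=0$.

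(c) By~\eqref{E:Factor} and Lemma~\ref{L:Compare}(b), $M$ maps the first set into the second. If two elements have the same image, then their difference $u_0$ is $L$-harmonic by part (b). Hence $u_0=Mu_0=0$, and the map is injective.

Define $\ell(\phi):=\int f(\phi-M\phi)\dd\mu$ on $\Nsp$. By Lemma~\ref{L:Compare}(b),
\begin{equation}\label{E:ell}
 |\ell(\phi)|\le C\|\delta f\|_{L^2}\,\En_J(\phi)^{1/2}.
\end{equation}
Let $v\in\Wsp$ solve $Lv=f$, and let $\Nsp_0$ be the closure of $L^2_c$ in $\Nsp$. The Riesz theorem provides an $e\in\Nsp_0$ with $\En_J(e,\cdot)=\ell$ on $\Nsp_0$. By~\eqref{E:Dual}, $\En_J(v,\phi)=\int fM\phi\dd\mu$ for $\phi\in L^2_c$. Therefore $\Ln(v+e)=f$.

The function $M(v+e)-v=(Mv-v)+Me$ is then $L$-harmonic. By Lemma~\ref{L:Compare}, it is also a limit in $\Wsp$ of compactly supported functions. Its energy is therefore zero, so it is a constant. After subtracting this constant from $e$, the function $u:=v+e$ satisfies $\Ln u=f$ and $Mu=v$. Thus the map is surjective.

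It remains to prove~\eqref{E:Rate}. From~\eqref{E:ell}, we have $\En_J(e)\le C\|\delta f\|^2_{L^2}$. Since $Me=v-Mv$,
\[
 e=(e-Me)+(v-Mv).
\]
Lemma~\ref{L:Compare}(b) controls the first term. For the second, let $B:=\frac14\Psi(z)$, and let $v_0\in H^1_0(B)$ solve $Lv_0=f$ in $B$. Then $v-v_0$ is $L$-harmonic in $B$. By Theorem~\ref{T:Exists}(d), we have $v-Mv=v_0-Mv_0$ on $\frac1{10}\Psi(z)$. Now~\eqref{E:Smoothing} and (E3) give
\[
 \|v-Mv\|_{L^2(\frac1{10}\Psi(z))}\le C\|v_0\|_{L^2(B)}\le C\delta(z)^2\|f\|_{L^2(B)}.
\]
Dividing by $\delta(z)$, squaring, and summing over a $\frac1{10}$-net completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Trace}]
By Lemma~\ref{L:Compare}, $\En_J\approx|\cdot|^2_{\Nsp}$, and both the inclusion $\Wsp\to\Nsp$ and the operator $M:\Nsp\to\Wsp$ are bounded. By (H1) and the finite range of $M$, if $u$ vanishes near $\Gamma$, then so does $Mu$. Hence $\Wsp_\Gamma\subseteq\Nsp_\Gamma$ and $M\Nsp_\Gamma\subseteq\Wsp_\Gamma$. By Lemma~\ref{L:Compare}(b) and (d),
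\[
 u-Mu\in\Nsp_\Gamma\ \text{ for }u\in\Nsp,\qquad v-Mv\in\Wsp_\Gamma\ \text{ for }v\in\Wsp .
\]
The two induced maps between the quotients are therefore well-defined and inverse to each other.

Both minima are attained, by orthogonal projection in the spaces modulo constants. Let $u'$ minimize the nonlocal problem. Variations in $L^2_c$ give $\Ln u'=0$. By Theorem~\ref{T:Solutions}, $u'$ is $L$-harmonic and $\En(u')=\En_J(u')$. Moreover, $u'=Mu'\in Mu+\Wsp_\Gamma$.

Conversely, a minimizer $v$ of the local problem is $L$-harmonic. It belongs to $u+\Nsp_\Gamma$ and satisfies $\En_J(v)=\En(v)$. Thus each minimizer of either problem is a competitor for the other, with the same energy. The minimum values, and the sets of minimizers, must coincide.
\end{proof}

\section{Appendix}

We derive Lemma~\ref{L:Heat} from (E5) by the usual arguments~\cite{SC,St2,St3}, to show that only the local assumptions (H1)--(H3) are involved.

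(a) The function $\psi:=\min\{\varrho(x,\cdot),1\}$ satisfies $\delta^2A\nabla\psi\cdot\nabla\psi\le3\Lambda$ throughout $\dom$. Let $E$ and $F$ be the balls of radius $\sqrt t\,\delta(x)$ centered at $x$ and $y$. The Davies--Gaffney inequality gives, for $0<t'\le t$,
\[
 \|\chi_FP_{t'}\chi_E\|_{L^2(\nu)\to L^2(\nu)}\le\exp\Big(-\frac{(\inf_F\psi-\sup_E\psi)_+^2}{12\Lambda t'}\Big)\le Ce^{-c\varrho(x,y)^2/t}.
\]
Apply the mean value inequality once in each variable. This bounds $p_t(x,y)$ by the right side times $C(\nu(E)\nu(F))^{-1/2}$. By~\eqref{E:Geometry}, both $\nu(E)$ and $\nu(F)$ are at least $ct^{D/2}V(x)/\delta(x)^2$.

(b) With $E$ as above, choose $0\le\zeta\le1$ in $\mathrm{Lip}_c(E)$ that equals $1$ on $\frac12E$ and has $\En(\zeta)\le Ct^{-1}\int\zeta^2\dd\nu$. Jensen's inequality for the spectral measure of $\zeta$ gives $\int\zeta P_{t/4}\zeta\dd\nu\ge c\,\nu(E)$. Hence
\[
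 \sup_{E\times E}p_{t/4}\ge c/\nu(E)\ge c\,\delta(x)^2/V(x).
\]
Applying Harnack's inequality once in each variable yields (b).

(c) Let $g\ge0$ be bounded and supported in $\frac1{10}O$. By (a), for $0<t'\le t$,
\[
 P_{t'}g\le b:=Ce^{-c/t}\frac{\delta(z)^2}{V(z)}\int g\dd\nu\quad\text{on }O\setminus\tfrac12O .
\]
The function $q(t'):=P_{t'}g-P^O_{t'}g$ solves the heat equation in $O$, and it tends to $0$ in $L^2(O,\nu)$ as $t'\to0$. The restriction of $(q-b)_+$ to $O$ has compact support. Using it as a test function shows that $\int_O(q-b)_+^2\dd\nu$ is nonincreasing on $(0,t]$. Thus $q(t)\le b$ in $O$, and (c) follows because $g$ was arbitrary.

\end{document}
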